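\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\Box$\vskip 0.08in}

\title{Nontrivial positive links have signature below $-b_1/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We prove that the signature and the first Betti number of a nontrivial positive link satisfy $-\sigma\geq (b_1+4)/5$. For closures of positive braids we obtain the slope $\pi/(\pi+8)>0.28$. The best slopes known before were $1/12$ and $1/4$ respectively. We also prove that $-\sigma\geq(1-2/\pi)c-s+1$ for a connected positive diagram with $c$ crossings and $s$ Seifert circles. This gives the asymptotic slope $1-2/\pi>0.36$ for Lorenz knots and for positive braids on any fixed number of strands.

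\bigskip

Rudolph \cite{R} showed that nontrivial closures of positive braids have negative signature (in our convention the right handed trefoil has $\sigma=-2$). Przytycki \cite{P} extended this to all positive links, as did Traczyk \cite{T} and, for knots, Cochran and Gompf \cite{C-G}. Later work compares $-\sigma(L)$ with $b_1(L)$, the least first Betti number of a possibly disconnected Seifert surface of $L$. For positive braids Feller \cite{F-1,F-2} found the first linear bounds, and Greene and Liechti \cite{Gr-L} reached $-\sigma\geq b_1/4+1/2$. For all positive links Baader, Dehornoy and Liechti \cite{B-D-L} obtained the slope $1/24$, which Ito and Stoimenow \cite[Theorem 10.1]{I-S} raised to $1/12$.

We improve the slope for positive links in Theorem \ref{links} and the slope for positive braids in Theorem \ref{braids}. The second result depends on an analytic estimate, Theorem \ref{long}.

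\begin{theorem}\label{links}
Every nontrivial positive link $L$ satisfies
$$-\sigma(L)\geq \frac{b_1(L)+4}{5}.$$
\end{theorem}

\begin{proof}
As in \cite{B-D-L}, we use both Goeritz forms of a diagram. For a real quadratic form $q$, let $\nu(q)$ be the number of its nonnegative eigenvalues. This is the largest dimension of a subspace on which $q\geq0$. Hence $\nu$ does not increase if we restrict $q$ or subtract a square from it.

Let $D\subset S^2$ be a connected positive diagram with $c\geq1$ crossings and $s$ Seifert circles. It has $c+2$ faces, and Seifert's algorithm gives a surface with first Betti number $b=c-s+1$. View each crossing with both strands pointing upwards. Take one variable for each face and put
$$Q=\sum_{\rm crossings}\Big((x_{\rm top}-x_{\rm bottom})^2-(x_{\rm left}-x_{\rm right})^2\Big).$$
We regard the faces as the vertices of a graph. Each crossing gives a {\it vertical} edge from its top face to its bottom face, and a {\it horizontal} edge from its left face to its right face. The chessboard colouring splits this graph into two connected planar graphs, and splits $Q$ as $Q_B\oplus Q_W$.

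Let $F_B$ be the number of black faces and $h_B$ the number of black horizontal edges. Let $\eta$ be the first Betti number of the double branched cover of the link. The Goeritz form $Q_B$ has nullity $\eta+1$, and for a positive diagram the formula of Gordon and Litherland \cite{Go-L} reads
\begin{equation}\label{GL}
-\sigma={\rm sign}\,Q_B+h_B
\end{equation}
(see \cite[Section 2.1]{B-D-L}). The same holds for white. Put $\rho=-\sigma+\eta$. Since $h_B+h_W=c$, we get
\begin{equation}\label{rho}
\rho=2\nu(Q_B)-F_B+h_B-1=\nu(Q)-2 .
\end{equation}
To {\it ground} a face is to set its variable equal to $0$. Constant vectors lie in the radicals of $Q_B$ and $Q_W$, so grounding the first face of either colour lowers $\nu$ by exactly one. Therefore
\begin{equation}\label{ground}
\rho\geq\nu(Q')\quad\mbox{if $Q'$ arises from $Q$ by grounding faces of both colours.}
\end{equation}

\begin{claim}\label{null}
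There is a connected positive diagram with $\eta=0$, with the same $\sigma$ and $s$ as $D$, and with at least $c$ crossings. It is a closed braid if $D$ is.
\end{claim}

Indeed, if $\eta>0$ then the radical of $Q_B$ contains a nonconstant vector. So for some black edge $uv$ the functional $\ell=x_u-x_v$ does not vanish on the radical. Subtracting a positive multiple of $\ell^2$ from $Q_B$ lowers both its nullity and its signature by one. Replace the corresponding crossing by two consecutive positive crossings of the same two upward strands. If the edge is horizontal, $Q_B$ becomes $Q_B-\ell^2$ and $h_B$ grows by one. If it is vertical, it is subdivided, and $Q_B$ becomes equivalent to $(Q_B-\ell^2/2)\oplus\langle2\rangle$. In both cases $\eta$ drops and, by (\ref{GL}), $\sigma$ is unchanged. Repeating this proves Claim \ref{null}.

\medskip

The signature is additive under split union, and removing a nugatory crossing does not change $b$. By Claim \ref{null} it is therefore enough to show that $5\rho\geq b+4$ when $D$ has no nugatory crossings. In that case $b\geq1$.

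A {\it layered graph} is a finite loopless multigraph $G$ with a distinguished vertex $o$, a partition of the other vertices into classes $X$ and $Y$, and a partition of the edges into vertical and horizontal ones, such that:
\begin{itemize}
\item an edge not incident to $o$ is horizontal exactly when it joins $X$ to $Y$;
\item every vertex $v\neq o$ has vertical degree $f_v\geq2$.
\end{itemize}
Write $k_v$ for the horizontal degree of $v$. With $x_o=0$, put
$$Q_G=\sum_{uv\ {\rm vertical}}(x_u-x_v)^2-\sum_{uv\ {\rm horizontal}}(x_u-x_v)^2,
\qquad w(G)=\sum_{v\neq o}(3-k_v).$$
Grounding a vertex amounts to identifying it with $o$ and discarding loops. It does not change the degrees of the remaining vertices other than $o$.

\begin{claim}\label{layer}
Every layered graph satisfies $5\nu(Q_G)\geq w(G)$.
\end{claim}

Let us first deduce the theorem. Number the faces of $D$ by the winding number of $D$ around them. At a crossing the top and bottom faces have equal numbers, while the left and right ones differ by $2$. Put a face in $X$ if its number is $0$ or $1$ modulo $4$, and in $Y$ otherwise. (For braids this is the sorting of columns modulo $4$ used in \cite{Gr-L}.)

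The vertical degree of a face counts the changes of orientation along its boundary, so it is even. If it is zero, the face is bounded by a Seifert circle and we call it a {\it Seifert face}. The number $s_0$ of Seifert faces satisfies $1\leq s_0\leq s$, and each of them has $k\geq2$. Grounding them all gives a layered graph $G$ with
$$w(G)\geq 3(c+2)-2c-s_0=b+5+(s-s_0).$$
If there are Seifert faces of both colours, (\ref{ground}) and Claim \ref{layer} finish the proof. Suppose that they are all white. If $h_B=0$, then $Q_B\geq0$ and every white face is a Seifert face, so $\rho=F_B-1\geq b$ by (\ref{rho}), which suffices. If $h_B>0$, some black face has $k\geq1$. The Seifert circle passing one of its horizontal corners bounds no white face, so $s>s_0$. Grounding this black face as well lowers $w$ by at most $2$, and again $5\rho\geq b+4$.

\medskip

We turn to Claim \ref{layer}. Take a counterexample with the fewest vertices, and then with the fewest edges. Call $v\neq o$ {\it thin} if $f_v=2$ and {\it thick} if $f_v\geq 3$.

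(a) {\it Every $v\neq o$ has $k_v\leq2$.} Otherwise grounding $v$ gives a smaller counterexample.

(b) {\it No vertical edge joins two thick vertices.} Otherwise we could delete it.

(c) {\it No thin vertex $v$ has $k_v=0$.} Otherwise delete $v$ with its two edges. This lowers $\nu$ by at least one, since after the two squares are subtracted $x_v$ no longer occurs. For each deleted edge $va$ with $a\neq o$, join $a$ to $o$ by one vertical and one horizontal edge. These cancel in the form and make the graph layered again. Altogether $w$ drops by at most $3+2$, so we have a smaller counterexample.

(d) {\it If $v$ is thin and $k_v=1$, then both vertical edges of $v$ lead to one vertex $a\neq o$, with $f_a=3$ and $k_a=0$.} To see this, let $a,a'$ be the vertical neighbours of $v$ and $y$ its horizontal neighbour. We have the star--triangle identity
\begin{multline*}
(x_v-x_a)^2+(x_v-x_{a'})^2-(x_v-x_y)^2\\
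=(x_v-x_a-x_{a'}+x_y)^2+(x_a-x_{a'})^2-(x_a-x_y)^2-(x_{a'}-x_y)^2 .
\end{multline*}
Replace $v$ by a vertical edge $aa'$ and horizontal edges $ay$ and $a'y$, discarding loops. This lowers $\nu$ by one and $w$ by at most $2+3$. The result is layered unless $a=a'\neq o$ and $f_a\leq3$, so we must be in this case. If $k_a\geq1$, ground $a$ before making the replacement; then $w$ drops by at most $2+2+1$ in all, a contradiction. Hence $k_a=0$, and $f_a=3$ by (c).

We call a vertex $v$ as in (d) a {\it leaf}, and $a$ its {\it parent}. The third edge of a parent leads to $o$ or to a thin vertex which is not a leaf.

The vertical edges between thin vertices form disjoint paths and cycles. Choose one vertex on each odd cycle. Call these vertices, and also the thick vertices with $k=2$, {\it spare}. Every vertical neighbour of a thick or spare vertex is either $o$ or a thin vertex which is not spare.

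We now give each vertex other than $o$ a set of labels from $\{0,1,2,3,4\}$. Each step is carried out on both classes before the next one starts. We describe the steps for $X$; for $Y$ exchange the labels $1,2$ with $3,4$.
\begin{enumerate}
\item Each thin vertex which is not spare gets one of the labels $1,2$, so that vertical neighbours get different labels. A leaf has no thin vertical neighbour. We give it the label of the third neighbour of its parent, or either label if that neighbour is $o$.
\item Each thick vertex with $k=0$ gets $0,3,4$. A parent also gets whichever of $1,2$ its leaf does not carry.
\item Each thick vertex with $k=1$ gets $0$, and one of $3,4$ which its horizontal neighbour did not get in step 1.
\item The spare vertices are treated one at a time. Each gets one of $0,3,4$ not yet carried by a horizontal neighbour. This is possible because there are at most two such neighbours, and a vertex of $Y$ with $k\geq1$ carries at most one of $0,3,4$.
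\end{enumerate}
Each vertex $v$ receives $3-k_v$ labels, except that a leaf has one fewer and its parent one more. So $w(G)$ labels have been given out.

Adjacent vertices share a label only if both are thick with $k=1$ and they are joined by a horizontal edge. Hence the restriction of $Q_G$ to the vertices with a given label is a direct sum of blocks of two kinds. The $1\times1$ blocks have entry $f_v-k_v\geq0$. The $2\times2$ blocks have diagonal entries at least $2$ and off-diagonal entries $1$. All blocks are positive semidefinite, so each label is used at most $\nu(Q_G)$ times. Thus $w(G)\leq5\nu(Q_G)$, a contradiction.
\end{proof}

Equality holds in Theorem \ref{links} for the Hopf link.

\begin{corollary}
A nontrivial positive knot of genus $g$ has topological four-genus at least $(g+2)/5$.
\end{corollary}

\begin{proof}
We have $b_1=2g$, and the topological four-genus is at least $|\sigma|/2$ by \cite{K-T}.
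\end{proof}

When a diagram has few Seifert circles compared with its crossings, a different method gives much more.

\begin{theorem}\label{long}
If $L$ has a connected positive diagram with $c$ crossings and $s$ Seifert circles, then
$$-\sigma(L)\geq\Big(1-\frac2\pi\Big)c-s+1 .$$
\end{theorem}

\begin{proof}
Write $n_-$ for the number of negative eigenvalues. We need a discrete matrix analogue of Lyapunov's classical inequality for Hill's equation (see \cite{B-C-R} for other discrete versions).

\begin{claim}\label{lyap}
Let $u_1,\dots,u_c,v_1,\dots,v_c$ be vectors in a Euclidean space of dimension $m$. On $Z=\{z\in\mathbb R^c:\sum z_tu_t=0\}$ put $x_t=\sum_{j\leq t}z_ju_j$ and
$$q(z)=\sum_{t=1}^c\big(z_t^2-\langle v_t,x_t\rangle^2\big).$$
Then $n_-(q)\leq\frac14\sum_t(|u_t|^2+|v_t|^2)$.
\end{claim}

Assume this for the moment. We may suppose that $c\geq1$. Consider first the closure of a positive word $a_{j_1}\cdots a_{j_c}$ in the standard generators of the braid group on $s$ strands. Number the gaps between the strands $0,1,\dots,s$, so that $a_j$ lies in gap $j$. Ground the $s+1$ faces which meet the level where the braid is closed up. They are of both colours, and $b=c-s+1$ variables remain.

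Let $x_t\in\mathbb R^{s-1}$ list the values in the gaps $1,\dots,s-1$ just above the $t$-th crossing. Then $x_0=x_c=0$ and $x_t=x_{t-1}+z_te_{j_t}$ for some number $z_t$. The $t$-th crossing contributes
$$z_t^2-\big(x_t(j_t+1)-x_t(j_t-1)\big)^2,\qquad\mbox{where } x_t(0)=x_t(s)=0 .$$
So, for any inner product on $\mathbb R^{s-1}$, the grounded form is the form $q$ of Claim \ref{lyap}. Here $u_t=e_{j_t}$, and $v_t$ represents the functional $x\mapsto x(j_t+1)-x(j_t-1)$. We choose
$$|x|^2=\frac1{2\pi}\int_0^{2\pi}|\hat x(\theta)|^2\,|2\sin\theta|\,d\theta,
\qquad \hat x(\theta)=\sum_jx(j)e^{ij\theta}.$$
Then $|u_t|^2=4/\pi$. Fourier inversion and the Cauchy--Schwarz inequality give
$$|x(j+1)-x(j-1)|\leq\frac1{2\pi}\int_0^{2\pi}|\hat x(\theta)|\,|2\sin\theta|\,d\theta\leq\sqrt{4/\pi}\;|x| ,$$
so $|v_t|^2\leq4/\pi$. Therefore $n_-(q)\leq2c/\pi$, and by (\ref{ground}) every connected positive closed braid satisfies
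\begin{equation}\label{analytic}
\rho\geq b-\frac{2c}{\pi}.
\end{equation}
By Claim \ref{null} the theorem holds for closed braids.

For other diagrams we use induction on $s$. By Vogel \cite{V}, a connected diagram in $S^2$ which is not a closed braid has a face with two sides that lie on different Seifert circles and induce the same orientation on the boundary of the face. An oriented band move between these sides gives a connected positive diagram with $c$ crossings and $s-1$ Seifert circles. Such a move changes the signature by at most one \cite{M}, which gives the induction step.

\medskip

To prove Claim \ref{lyap} we follow a Riccati recursion. It plays the part of the symplectic action of a braid, which Gambaudo and Ghys \cite{G-G} related to the signature. Extend $q$ to all of $\mathbb R^c$ by putting $x_t=-\sum_{j>t}z_ju_j$ for $0\leq t\leq c$. Then $q_\lambda=q+\lambda|x_0|^2$ agrees with $q$ on $Z$. In orthonormal coordinates define
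$$R_0=\lambda I,\qquad S_t=(R_{t-1}^{-1}+u_tu_t^T)^{-1},\qquad R_t=S_t-v_tv_t^T .$$
If ${\rm Im}\,\lambda>0$, then by induction these are complex symmetric matrices with positive definite imaginary part, and so are invertible. Being rational in $\lambda$, they are defined and invertible for all large real $\lambda$. Fix such a $\lambda$ and put
$$p_t=1+\langle R_{t-1}u_t,u_t\rangle=\det R_{t-1}/\det S_t\neq0 .$$
Let $\varepsilon_t=1$ if $p_t<0$, and $\varepsilon_t=0$ otherwise.

Since $S_t=R_{t-1}-p_t^{-1}R_{t-1}u_tu_t^TR_{t-1}$, for every vector $x$ and number $z$ we have
\begin{equation}\label{square}
\langle R_{t-1}(x-zu_t),x-zu_t\rangle+z^2
=\langle S_tx,x\rangle+p_t\big(z-p_t^{-1}\langle R_{t-1}u_t,x\rangle\big)^2 .
\end{equation}
Apply this with $(x,z)=(x_t,z_t)$ for $t=1,\dots,c$ in turn. As $x_c=0$, it expresses $q_\lambda$ as a combination of $c$ squares with coefficients $p_t$. Hence $n_-(q)\leq\sum\varepsilon_t$. Moreover, the law of inertia applied to (\ref{square}) gives
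\begin{equation}\label{inertia}
n_-(R_{t-1})=n_-(S_t)+\varepsilon_t .
\end{equation}

For a real symmetric matrix $A$, let $\Phi(A)\geq0$ be the sum over its eigenvalues $r$ of
$$\varphi(r)=\begin{cases}1+1/(4r),& r\leq-1,\\ 1/2-r/4,&-1\leq r\leq1,\\ 1/(4r),& r\geq1.\end{cases}$$
Passing from $A$ to $A-vv^T$ raises none of the ordered eigenvalues, and lowers their sum by $|v|^2$. Since $\varphi$ is $\frac14$-Lipschitz,
\begin{equation}\label{lip}
\Phi(A-vv^T)\leq\Phi(A)+|v|^2/4 .
\end{equation}
Also $\varphi(r)+\varphi(1/r)$ equals $1/2$ for $r>0$ and $3/2$ for $r<0$. So for invertible $A$ we have $\Phi(A)+\Phi(A^{-1})=m/2+n_-(A)$. Together with (\ref{inertia}) and (\ref{lip}) this gives
$$\Phi(S_t)-\Phi(R_{t-1})=-\varepsilon_t+\Phi(R_{t-1}^{-1})-\Phi(S_t^{-1})\leq-\varepsilon_t+|u_t|^2/4 .$$
By (\ref{lip}) again, $\Phi(R_t)-\Phi(S_t)\leq|v_t|^2/4$. Summing over $t$ and using $\Phi(R_c)\geq0$, we obtain
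$$\sum_t\varepsilon_t\leq m\,\varphi(\lambda)+\frac14\sum_t(|u_t|^2+|v_t|^2).$$
Claim \ref{lyap} follows as $\lambda\to\infty$.
\end{proof}

In particular, a connected positive diagram with $c\geq7s$ has $-\sigma>b_1/4$, and one with $c\geq23s$ has $-\sigma>b_1/3$.

\begin{corollary}\label{lorenz}
\begin{itemize}
\item[(a)] If $\beta$ is a positive braid of length $l$ and $L_r$ is the closure of $\beta^r$, then $\lim_{r\to\infty}-\sigma(L_r)/r\geq(1-2/\pi)\,l$.
\item[(b)] If $L$ is the closure of a positive braid containing a full twist, for instance a Lorenz knot \cite{B-W}, then
$$-\sigma(L)\geq\Big(1-\frac2\pi\Big)b_1(L)-\frac2\pi\sqrt{b_1(L)} .$$
\end{itemize}
\end{corollary}

\begin{proof}
The limit in (a) is the homogenized signature \cite{F-1}. Apply Theorem \ref{long} to the connected pieces of the diagram of $L_r$; the number of Seifert circles does not depend on $r$. In (b) we have $c\geq s(s-1)$, and $b_1=c-s+1$ because the Seifert surface of the braid is a fibre \cite{St}. Hence $s-1\leq\sqrt{b_1}$, and Theorem \ref{long} applies.
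\end{proof}

For positive braids the dependence on the number of strands can be removed, at the cost of a smaller slope.

\begin{theorem}\label{braids}
If a nontrivial link $L$ is the closure of a positive braid, then
$$-\sigma(L)\geq\frac{\pi\, b_1(L)+4}{\pi+8}.$$
\end{theorem}

\begin{proof}
By additivity and Claim \ref{null}, it suffices to show that $(\pi+8)\rho\geq\pi b+4$ for connected positive closed braids with $b\geq1$. Take a counterexample with the fewest crossings, and then with the fewest letters of even index. We will prove
\begin{equation}\label{quarter}
4\rho\geq c+2 .
\end{equation}
Adding twice (\ref{quarter}) to $\pi$ times (\ref{analytic}) then gives a contradiction.

Every generator occurs at least twice. Otherwise the link is a connected sum of two closed positive braids with fewer crossings; both $\rho$ and $b$ are additive, and a summand with $b=0$ is an unknot.

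Colour the even gaps black. The faces in gaps $0$ and $s$ are {\it outer}, and the others are {\it inner}. An inner face has vertical degree $2$. No inner black face has $k=1$. Indeed, such a face gives, after cyclic permutation and commutations, a subword $a_ja_{j\pm1}a_j$ with $j$ even, and the braid relation lowers the number of even letters. (A similar normalization is used in \cite{Gr-L}.)

Let $t\in\{1,2\}$ be the number of outer black faces, and let $K\geq2t$ be the sum of their degrees. Ground them in $Q_B$, merging them into one vertex $o$, and call the resulting form $q$. We will show that
\begin{equation}\label{sixteen}
16\,\nu(q)\geq\sum_{v\ {\rm inner\ black}}(10-3k_v)-\frac K3 .
\end{equation}
This implies (\ref{quarter}). For if there are $m$ inner black faces, then $c=m+h_B$, $F_B=m+t$ and $\sum k_v=2h_B-K$. Since $\nu(Q_B)\geq\nu(q)+1$, formulas (\ref{rho}) and (\ref{sixteen}) give
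$$8\rho\geq16\nu(q)-8m+8h_B+8-8t\geq2c+\tfrac83K+8-8t\geq2c+\tfrac83 ,$$
and $4\rho$ is an integer.

To prove (\ref{sixteen}), delete the set $I$ of vertices with $k=0$, together with their edges. Let $q'$ be the form of the remaining graph. As in step (c) above, $\nu(q)\geq|I|+\nu(q')$. If a remaining vertex $v\neq o$ has lost $j_v$ edges, put $d_v=2+k_v+j_v\geq4$. Its degree is now $d_v-2j_v$, and $\sum j_v\leq2|I|$. So it suffices to show that
$$16\nu(q')\geq\sum(16-3d_v)-K/3.$$
Change the signs of the variables in the gaps congruent to $2$ modulo $4$. The matrix of $q'$ becomes ${\rm diag}(4-d_v)-A$, where $A$ is the adjacency matrix of the remaining vertices other than $o$.

Let $S$ be the set of vertices with $d_v=4$; they have degree $4$. Let $P$ be the set of those with $d_v=5$; they have degree $3$ or $5$. Call all other vertices, including $o$, {\it heavy}, and let $H$ be the number of edges from $P$ to heavy vertices. We have $3d-16\geq d/3$ for $d\geq6$, and $o$ has degree at most $K$. So it is enough to prove
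\begin{equation}\label{SP}
16\,\nu(q')\geq4|S|+|P|-H/3 .
\end{equation}

The set $S$ is handled by a variant of the usual greedy estimate for independent sets.

\begin{claim}\label{greedy}
Let $\Gamma$ be a loopless multigraph with $V$ vertices, $E$ edges and adjacency matrix $A_\Gamma$. If every nonempty subgraph has a vertex of degree at most $3$, then $8\nu(-A_\Gamma)\geq4V-E$.
\end{claim}

We prove this by induction, counting parallel edges only once in $E$ and in the degrees; this strengthens the claim. Let $v$ have the minimal degree $\delta\leq3$. Let $N$ consist of $v$ and its neighbours, and let $e$ edges meet $N$. The basis vector of $v$ is isotropic and orthogonal to all vertices outside $N$. So deleting $N$ lowers $\nu$ by at least one, and the induction step works if $4(\delta+1)-e\leq8$. Two cases remain.
\begin{itemize}
\item $\delta=2$ and $e\leq3$. Then $N$ spans a triangle which is a component of $\Gamma$.
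\item $\delta=3$ and $e\leq7$. Suppose that $i$ edges join neighbours of $v$ and $j$ edges leave $N$. Then $2i+j\geq6$ and $i+j\leq4$, so $i\geq2$ and $j\leq2$.
\end{itemize}
In both cases $N$ contains a triangle. On it $-A_\Gamma$ has trace zero and negative determinant, hence two positive eigenvalues. Let $N'$ consist of $N$ and its neighbours. Deleting $N'$ lowers $\nu$ by at least two. It lowers $4V-E$ by $9$ in the first case, and by at most $(4-\frac32)|N'|\leq15$ in the second. This proves Claim \ref{greedy}.

\medskip

Split $P$ into the sets $P_0,P_1,P_2$ of vertices with no edge, exactly one edge, and at least two edges to $S$. The vertices of $S$ have degree $4$ in the original black graph, which is connected and contains an outer face. So Claim \ref{greedy} applies to every subset of $S$. If $S$ spans $E$ edges, then $2E+|P_1|+2|P_2|\leq4|S|$. Hence, for any set $S'$ obtained from $S$ by removing at most $r$ vertices,
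\begin{equation}\label{Sprime}
16\,\nu(q'|_{S'})\geq8|S|-8r-2E\geq4|S|+|P_1|+2|P_2|-8r .
\end{equation}

Choose a matching $M_0$ of maximum size within $P_0$. Then choose a maximal matching $M_1$ between the unmatched vertices of $P_0$ and the vertices of $P_1$. Let $U$ be the set of vertices of $P_0$ which are still unmatched. Every edge from $U$ ends at a matched vertex, a vertex of $P_2$, or a heavy vertex. We count these edges.
\begin{itemize}
\item A pair of $M_0$ receives at most $5$. Since $M_0$ cannot be enlarged, these edges either all end at one vertex of the pair or all start at one vertex of $U$.
\item A pair of $M_1$ receives at most $3$, all at its vertex in $P_1$.
\item A vertex of $P_2$ receives at most $3$.
\end{itemize}
Thus $3|U|\leq5|M_0|+3|M_1|+3|P_2|+H$, and so
\begin{equation}\label{P0}
|P_0|=2|M_0|+|M_1|+|U|\leq4|M_0|+2|M_1|+|P_2|+H/3 .
\end{equation}

Contracting the matched pairs leaves a planar graph. By the four colour theorem \cite{A-H} there are subsets $M_0'\subset M_0$ and $M_1'\subset M_1$ such that no edge joins two different pairs of $M_0'\cup M_1'$, and
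$$16|M_0'|+8|M_1'|\geq4|M_0|+2|M_1| .$$
For each of these pairs $uv$ we have $q'(e_u-e_v)=-2+2A_{uv}\geq0$. Let $S'$ arise from $S$ by removing the neighbours of these pairs, of which there are at most $|M_1'|$. The vectors $e_u-e_v$ are orthogonal to one another and to $S'$. By (\ref{Sprime}),
\begin{align*}
16\,\nu(q')&\geq16|M_0'|+16|M_1'|+4|S|+|P_1|+2|P_2|-8|M_1'|\\
&\geq4|S|+|P_1|+2|P_2|+4|M_0|+2|M_1| .
\end{align*}
Together with (\ref{P0}) this gives (\ref{SP}).
\end{proof}

We do not claim that any of the three slopes is optimal. Feller \cite{F-1} conjectured the slope $1/2$ for positive braids, but Stanggassinger \cite{S} has recently reported counterexamples found by computer, one of them with $-\sigma/b_1=8/17$. Theorem \ref{long} suggests the following statement, which we have not been able to prove.

\begin{conjecture}
Every positive link satisfies $-\sigma(L)\geq(1-2/\pi)\,b_1(L)$.
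\end{conjecture}

\end{document}
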